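\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\snr}{\mathrm{snr}}
\newcommand{\mmse}{\mathrm{mmse}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A Short Proof of the $\alpha$-I-MMSE Relationship\\ via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

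\begin{document}
\maketitle

\begin{abstract}
Milanian, Dytso, and Cardone recently showed that, in Gaussian noise, the derivative of Sibson's $\alpha$-mutual information in the signal-to-noise ratio (SNR) is $\alpha/2$ times the minimum mean-square error (MMSE) of a tilted distribution. We give a short proof under their only hypothesis, which is that the tilted distribution exists.

We write the effect of a change of SNR exactly, in terms of two posterior samples. Jensen's inequality traps the resulting expression between two ordinary expectations that agree to first order, and exchanging the two samples identifies the first-order term with the MMSE. No density is differentiated and nothing is integrated by parts. The same argument gives a second-order remainder that is uniform over all inputs, and it covers vector channels and the order $\alpha=1$.
\end{abstract}

\section{Introduction}
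In~\cite{GSV}, Guo, Shamai, and Verd\'u proved that mutual information in Gaussian noise grows with the SNR at a rate equal to half the MMSE. Milanian, Dytso, and Cardone~\cite[Theorem~4]{MDC} extended this identity to the $\alpha$-mutual information of Sibson~\cite{Sibson,Verdu}:
\begin{equation}
\frac{\rmd}{\rmd\,\snr} I_\alpha(\sfX;\snr)=\frac{\alpha}{2}\,\mmse(\sfX_\alpha|\sfY_\alpha), \label{eq:intro}
\end{equation}
where $(\sfX_\alpha,\sfY_\alpha)$ is a tilted input-output pair. This $\alpha$-I-MMSE relationship is the central result of~\cite{MDC}, and it places no moment condition on $\sfX$.

A formal derivation of~\eqref{eq:intro} is easy. The work lies in justifying a differentiation under the integral sign and an integration by parts when $\sfX$ may have arbitrarily heavy tails. The purpose of this paper is to give a proof in which neither operation occurs.

\subsection{Literature Review}
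The only complete proof of~\eqref{eq:intro} that we know of is in~\cite[Appendix~J]{MDC}. It has four parts. First, a tilted Brown identity~\cite[Theorem~3]{MDC} is obtained from the Hatsell--Nolte formula, an integration by parts, and an estimate of the boundary term. Second, Tweedie's formula turns this identity into an expression for the averaged posterior second moment of the noise. Third, this posterior moment is shown to be monotone in the SNR. Fourth, the monotonicity and the existence of the tilted density at a smaller SNR~\cite[Theorem~1]{MDC} supply a dominating function for differentiating along the heat flow. We use none of these results.

The R\'enyi form of de Bruijn's identity, which is equivalent to~\eqref{eq:intro} through the tilted Brown identity, appears in~\cite{WuYu} as a consequence of the heat equation and an integration by parts. For R\'enyi divergences, the corresponding analytic steps are justified in~\cite{KO} under a fourth-moment condition. For $\alpha=1$, results without moment conditions are given in~\cite{WuVerdu} for the I-MMSE relationship and in~\cite{EGK} for de Bruijn's identity.

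The work closest in method is that of Han and Song~\cite{HanSong}. For $\alpha=1$ and inputs of finite power, they avoid integration by parts by holding the input and the noise fixed while the SNR varies. We borrow this coupling. They then differentiate inside the expectation, which needs a separate justification. Two other ingredients are standard: the exchangeability of posterior samples, known as the Nishimori identity~\cite{ZK}, and the Gaussian averaging that turns a sub-Gaussian bound into an exponential moment of the square~\cite[Theorem~2.6]{Wainwright}. What we add is the two-sided Jensen bound that replaces the differentiation, and the observation that the tilted noise is sub-Gaussian with a constant that does not depend on the input.

\subsection{Outline and Main Contributions}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls the definitions and introduces the two posterior samples.
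\item Section~\ref{sec:main} proves~\eqref{eq:intro}, with a uniform remainder, as Theorem~\ref{thm:main}:
\begin{itemize}
\item In Section~\ref{sec:increment}, Lemma~\ref{lem:increment} gives the exact increment formula and its two Jensen bounds.
\item In Section~\ref{sec:noise}, Lemma~\ref{lem:noise} shows that the tilted noise is sub-Gaussian.
\item Section~\ref{sec:proof} expands the two bounds to first order, which completes the proof.
\end{itemize}
\item Section~\ref{sec:ext} records by-products: the integral form in Corollary~\ref{cor:integral}, and the vector and Shannon cases in Proposition~\ref{prop:vector}.
\item Section~\ref{sec:conclusion} closes with two open directions.
\end{itemize}

\subsection{Notation}
Sans-serif capitals are random variables, $\phi$ is the standard normal density, and logarithms are natural. As in~\cite{MDC}, $\bbE^p[\,\cdot\,]$ means $(\bbE[\,\cdot\,])^p$. Unless stated otherwise, the constant in every $O(\cdot)$ depends on $\alpha$ alone.

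\section{Preliminaries and Tilted Distributions}
\label{sec:prelim}
This section fixes the model and rescales it to unit noise variance. Until Section~\ref{sec:vector}, we take $\alpha\in(0,1)\cup(1,\infty)$.

\subsection{$\alpha$-Mutual Information in Gaussian Noise}
Let $\sfX$ be any real random variable, let $\sfZ\sim\mathcal N(0,1)$ be independent of it, and let $\sfY=\sfX+\sfZ/\sqrt{\snr}$. The density of $\sfY$ is written $f_\sfY(\cdot\,;\snr)$.

\begin{definition}[$\alpha$-mutual information]
With $D_\alpha$ the R\'enyi divergence of order $\alpha$,
\begin{equation}
I_\alpha(\sfX;\snr)=\inf_{Q}D_\alpha(P_{\sfX,\sfY}\|P_\sfX\times Q).
\end{equation}
\end{definition}

\begin{definition}[Tilted pair~\cite{MDC}]
\label{def:tilted}
We say that $f_{\sfY_\alpha}$ exists if $f_\sfY^{1/\alpha}(\cdot\,;\alpha\,\snr)$ is integrable. In that case, $\sfY_\alpha$ has density $f_{\sfY_\alpha}$ proportional to this function, and $\sfX_\alpha$ given $\sfY_\alpha=y$ follows the posterior of $\sfX$ given $\sfY=y$ at SNR $\alpha\,\snr$. We write
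\begin{equation}
\mmse_\alpha(\sfX;\snr)=\mmse(\sfX_\alpha|\sfY_\alpha)=\bbE\left[\mathrm{Var}(\sfX_\alpha|\sfY_\alpha)\right].
\end{equation}
\end{definition}

Set $p=\frac1\alpha-1$ and $\theta=\sqrt{\alpha\,\snr}$. Let $g_\theta(v)=\bbE[\phi(v-\theta\sfX)]>0$ be the density of $\theta\sfX+\sfZ$, and let
\begin{equation}
\Psi(\theta)=\int_\bbR g_\theta^{1/\alpha}(v)\,\rmd v=\bbE\left[g_\theta^{p}(\theta\sfX+\sfZ)\right]. \label{eq:Psi}
\end{equation}
Since $f_\sfY(y;\alpha\,\snr)=\theta g_\theta(\theta y)$, the density $f_{\sfY_\alpha}$ exists exactly when $\Psi(\theta)<\infty$. Sibson's closed form~\cite{Sibson,Verdu} now reads as follows.

\begin{lemma}
\label{lem:sibson}
If $\Psi(\theta)<\infty$, then $I_\alpha(\sfX;\snr)=-\frac1p\log\Psi(\theta)+c_\alpha$, where $c_\alpha$ depends only on $\alpha$.
\end{lemma}
\begin{IEEEproof}
The standard computation is recalled in Appendix~\ref{app:sibson}.
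\end{IEEEproof}

\subsection{Two Posterior Samples}
Suppose that $\Psi(\theta)<\infty$, and put $\sfV=\theta\sfY_\alpha$. Let $\sfX'_\alpha$ be a conditionally independent copy of $\sfX_\alpha$ given $\sfV$. By Definition~\ref{def:tilted},
\begin{equation}
\sfV\ \text{has density}\ \frac{g_\theta^{1/\alpha}(v)}{\Psi(\theta)},\qquad\text{and, given }\sfV=v,\quad \sfX_\alpha,\sfX'_\alpha\ \text{are i.i.d.\ with law}\ \frac{\phi(v-\theta x)}{g_\theta(v)}\,\rmd P_\sfX(x). \label{eq:law}
\end{equation}
Multiplying the two densities shows that, for every measurable $F\ge0$,
\begin{equation}
\bbE[F(\sfX_\alpha,\sfV)]=\frac{1}{\Psi(\theta)}\,\bbE\left[F(\sfX,\theta\sfX+\sfZ)\,g_\theta^p(\theta\sfX+\sfZ)\right]. \label{eq:tilt}
\end{equation}
The noise values that correspond to the two samples, and their difference, are
\begin{equation}
\sfN=\sfV-\theta\sfX_\alpha,\qquad \sfN'=\sfV-\theta\sfX'_\alpha,\qquad \sfD=\sfN'-\sfN=\theta(\sfX_\alpha-\sfX'_\alpha).
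\end{equation}

\section{$\alpha$-I-MMSE Relationship}
\label{sec:main}
Identity~\eqref{eq:main} below is~\cite[Theorem~4]{MDC}, with the same hypothesis. The estimate~\eqref{eq:remainder} is the form in which we prove it.

\begin{theorem}
\label{thm:main}
Let $\alpha\in(0,1)\cup(1,\infty)$ and $\snr>0$, and suppose that $f_{\sfY_\alpha}$ exists at this SNR. Then $\mmse(\sfX_\alpha|\sfY_\alpha)<\infty$ and
\begin{equation}
\frac{\rmd}{\rmd\,\snr}I_\alpha(\sfX;\snr)=\frac\alpha2\,\mmse(\sfX_\alpha|\sfY_\alpha). \label{eq:main}
\end{equation}
More precisely, there is an $\varepsilon_\alpha\in(0,1)$, depending only on $\alpha$, such that for $|\varepsilon|\le\varepsilon_\alpha$ the tilted density also exists at $(1+\varepsilon)^2\snr$, and
\begin{equation}
I_\alpha\left(\sfX;(1+\varepsilon)^2\snr\right)-I_\alpha(\sfX;\snr)=\varepsilon\,\alpha\,\snr\,\mmse(\sfX_\alpha|\sfY_\alpha)+O(\varepsilon^2). \label{eq:remainder}
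\end{equation}
\end{theorem}

The proof rests on two lemmas, both stated under the hypothesis of the theorem.

\subsection{An Exact Formula for the Increment}
\label{sec:increment}
For $|\varepsilon|<1$, define
\begin{equation}
\sfL=\frac{\phi(\sfN'+\varepsilon\sfD)}{\phi(\sfN')}=\exp\left(-\varepsilon\,\sfN'\sfD-\frac{\varepsilon^2}{2}\sfD^2\right). \label{eq:L}
\end{equation}

\begin{lemma}
\label{lem:increment}
We have
\begin{equation}
\frac{\Psi((1+\varepsilon)\theta)}{\Psi(\theta)}=\bbE\Big[\bbE^p[\sfL\,|\,\sfX_\alpha,\sfV]\Big]. \label{eq:increment}
\end{equation}
If $\bbE[\sfL]<\infty$, this ratio lies between $\bbE^p[\sfL]$ and $\bbE[\sfL^p]$.
\end{lemma}
\begin{IEEEproof}
For all $x,v\in\bbR$,
\begin{align}
g_{(1+\varepsilon)\theta}(v+\varepsilon\theta x)&=\int_\bbR\phi\big(v-\theta x'+\varepsilon\theta(x-x')\big)\,\rmd P_\sfX(x')\\
&=g_\theta(v)\,\bbE[\sfL\,|\,\sfX_\alpha=x,\sfV=v], \label{eq:pointwise}
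\end{align}
where~\eqref{eq:pointwise} uses the conditional law of $\sfX'_\alpha$ in~\eqref{eq:law}. Substitute $x=\sfX$ and $v=\theta\sfX+\sfZ$, so that $v+\varepsilon\theta x=(1+\varepsilon)\theta\sfX+\sfZ$. Raise both sides to the power $p$ and take expectations. The left side becomes $\Psi((1+\varepsilon)\theta)$ by~\eqref{eq:Psi}, and~\eqref{eq:tilt} applied to the right side gives~\eqref{eq:increment}.

The function $t\mapsto t^p$ is either convex or concave on $(0,\infty)$. If it is convex, Jensen's inequality for the outer and for the inner expectation gives
\begin{equation}
\bbE^p[\sfL]\le\bbE\Big[\bbE^p[\sfL\,|\,\sfX_\alpha,\sfV]\Big]\le\bbE[\sfL^p].
\end{equation}
If it is concave, both inequalities are reversed.
\end{IEEEproof}

\subsection{Sub-Gaussianity of the Tilted Noise}
\label{sec:noise}
All the integrability that we need comes from the translation invariance of Lebesgue measure.

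\begin{lemma}
\label{lem:noise}
Let $r=\min\{1,1/\alpha\}$. Then $\bbE[\rme^{b\sfN}]\le\rme^{b^2/(2r)}$ for all $b\in\bbR$, and $\bbE[\rme^{r\sfN^2/4}]\le\sqrt2$.
\end{lemma}
\begin{IEEEproof}
Let $\sfM=\bbE[\rme^{b\sfN}|\sfV]$. Since $\rme^{bz}\phi(z)=\rme^{b^2/2}\phi(z-b)$, we get from~\eqref{eq:law} that $\sfM=\rme^{b^2/2}g_\theta(\sfV-b)/g_\theta(\sfV)$. Hence
\begin{equation}
\bbE\big[\sfM^{1/\alpha}\big]=\frac{\rme^{b^2/(2\alpha)}}{\Psi(\theta)}\int_\bbR g_\theta^{1/\alpha}(v-b)\,\rmd v=\rme^{b^2/(2\alpha)}.
\end{equation}
It follows that
\begin{equation}
\bbE\big[\rme^{rb\sfN}\big]\le\bbE[\sfM^r]\le\bbE^{r\alpha}\big[\sfM^{1/\alpha}\big]=\rme^{rb^2/2},
\end{equation}
where the two steps are Jensen's inequality with the exponents $r\le1$ and $r\alpha\le1$. Replacing $b$ by $b/r$ gives the first claim. For the second, take an independent $\sfW\sim\mathcal N(0,1)$ and use the first claim conditionally on $\sfW$:
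\begin{equation}
\bbE\big[\rme^{r\sfN^2/4}\big]=\bbE\big[\rme^{\sqrt{r/2}\,\sfW\sfN}\big]\le\bbE\big[\rme^{\sfW^2/4}\big]=\sqrt2.
\end{equation}
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Let $\sfT=\sfN^2+\sfN'^2$. Because $\sfN'$ has the law of $\sfN$, Lemma~\ref{lem:noise} and the Cauchy--Schwarz inequality give $\bbE[\rme^{r\sfT/8}]\le\sqrt2$. Also, $|\sfN'\sfD|\le\frac32\sfT$ and $\frac12\sfD^2\le\sfT$. Thus $\bbE[|\sfN'\sfD|]$ and $\bbE[\sfD^2]$ are $O(1)$, and $|\log\sfL|\le3|\varepsilon|\sfT$.

Exchanging $\sfX_\alpha$ and $\sfX'_\alpha$ preserves the joint law and sends $\sfN'\sfD$ to $-\sfN\sfD$. Therefore,
\begin{equation}
\bbE[\sfN'\sfD]=\tfrac12\bbE[(\sfN'-\sfN)\sfD]=\tfrac12\bbE[\sfD^2]=\theta^2\,\mmse(\sfX_\alpha|\sfY_\alpha)=:m, \label{eq:swap}
\end{equation}
where the third equality holds because the two samples are conditionally i.i.d. In particular, $m=O(1)$.

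Now let $q\in\{1,p\}$ and $3|q\varepsilon|\le r/16$. The inequality $|\rme^u-1-u|\le u^2\rme^{|u|}$ with $u=q\log\sfL$ gives
\begin{equation}
\big|\bbE[\sfL^q]-1-q\,\bbE[\log\sfL]\big|\le9q^2\varepsilon^2\,\bbE\big[\sfT^2\rme^{r\sfT/16}\big]=O(\varepsilon^2).
\end{equation}
By~\eqref{eq:L} and~\eqref{eq:swap}, $\bbE[\log\sfL]=-(\varepsilon+\varepsilon^2)m$, and so
\begin{equation}
\bbE[\sfL^q]=1-q\,\varepsilon m+O(\varepsilon^2). \label{eq:expand}
\end{equation}
Hence, for $|\varepsilon|$ below a threshold that depends only on $\alpha$, both $\bbE^p[\sfL]$ and $\bbE[\sfL^p]$ equal $1-p\,\varepsilon m+O(\varepsilon^2)$. By Lemma~\ref{lem:increment}, so does $\Psi((1+\varepsilon)\theta)/\Psi(\theta)$. In particular, $\Psi((1+\varepsilon)\theta)$ is finite, and Lemma~\ref{lem:sibson} yields
\begin{equation}
I_\alpha\left(\sfX;(1+\varepsilon)^2\snr\right)-I_\alpha(\sfX;\snr)=-\frac1p\log\big(1-p\,\varepsilon m+O(\varepsilon^2)\big)=\varepsilon m+O(\varepsilon^2).
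\end{equation}
This is~\eqref{eq:remainder}, since $\theta^2=\alpha\,\snr$. Dividing by the SNR increment $(2\varepsilon+\varepsilon^2)\,\snr$ and letting $\varepsilon\to0$ from either side gives~\eqref{eq:main}. \hfill$\blacksquare$

\begin{rem}
The hypothesis was used at a single SNR. Finiteness of $I_\alpha$ at nearby SNRs is a conclusion of the argument, so neither a finiteness criterion nor the data-processing inequality is needed.
\end{rem}

\section{Consequences of the Proof}
\label{sec:ext}
Theorem~\ref{thm:main} does not depend on anything in this section.

\subsection{Integral Form}
\begin{corollary}
\label{cor:integral}
If $f_{\sfY_\alpha}$ exists at one SNR, then it exists at every SNR. Moreover, $t\mapsto\rme^t\,\mmse_\alpha(\sfX;\rme^t)$ is Lipschitz on $\bbR$, with a constant that depends only on $\alpha$, and for $0<\snr_1<\snr_2$,
\begin{equation}
I_\alpha(\sfX;\snr_2)-I_\alpha(\sfX;\snr_1)=\frac\alpha2\int_{\snr_1}^{\snr_2}\mmse_\alpha(\sfX;\gamma)\,\rmd\gamma. \label{eq:integral}
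\end{equation}
\end{corollary}
\begin{IEEEproof}
Since $\varepsilon_\alpha$ does not depend on the SNR, finitely many applications of Theorem~\ref{thm:main} reach any SNR. Let $G(t)=I_\alpha(\sfX;\rme^t)$, so that $G'(t)=\frac\alpha2\rme^t\,\mmse_\alpha(\sfX;\rme^t)=O(1)$ by~\eqref{eq:swap}. Taking $1+\varepsilon=\rme^{h/2}$ in~\eqref{eq:remainder} gives $G(t+h)-G(t)=hG'(t)+O(h^2)$ for small $|h|$, uniformly in $t$. Adding the same estimate with $t$ and $t+h$ interchanged gives $G'(t+h)-G'(t)=O(|h|)$. Thus $G'$ is Lipschitz, and~\eqref{eq:integral} follows by integration.
\end{IEEEproof}

\subsection{Vector Inputs and the Order $\alpha=1$}
\label{sec:vector}
The definitions of Section~\ref{sec:prelim} make sense for $\sfX\in\bbR^n$ and $\sfZ\sim\mathcal N(0,\mathbf I_n)$. For $\alpha=1$, let $I_1$ be Shannon's mutual information; the tilted pair is then $(\sfX,\sfY)$ itself. Write $\mathbf E_\alpha=\bbE[\mathrm{Cov}(\sfX_\alpha|\sfY_\alpha)]$.

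\begin{prop}
\label{prop:vector}
Let $\sfX\in\bbR^n$, $\alpha>0$, and $\snr>0$. Suppose that $f_{\sfY_\alpha}$ exists if $\alpha\ne1$, and that $I_1(\sfX;\snr)<\infty$ if $\alpha=1$. Then, for $n\times n$ matrices $\mathbf A$ of small enough operator norm,
\begin{equation}
I_\alpha\big((\mathbf I_n+\mathbf A)\sfX;\snr\big)-I_\alpha(\sfX;\snr)=\alpha\,\snr\,\mathrm{Tr}(\mathbf A\mathbf E_\alpha)+O(\|\mathbf A\|^2), \label{eq:vector}
\end{equation}
with constants that depend only on $\alpha$ and $n$. In particular, $\frac{\rmd}{\rmd\,\snr}I_\alpha(\sfX;\snr)=\frac\alpha2\mathrm{Tr}(\mathbf E_\alpha)$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:vector}.
\end{IEEEproof}
For $\alpha=1$ and inputs of finite power, the first-order term in~\eqref{eq:vector} is due to Palomar and Verd\'u~\cite{PV}. For $\alpha\ne1$, the vector case is listed in~\cite{MDC} as a direction for future work.

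\section{Conclusions and Future Directions}
\label{sec:conclusion}
We derived the $\alpha$-I-MMSE relationship from one exact formula, Jensen's inequality, and the symmetry of two posterior samples. Two questions remain. First, the constants in~\eqref{eq:remainder} are not optimized, and it would be useful to know their best dependence on $\alpha$. Second, Lemma~\ref{lem:increment} holds for any positive noise density in place of $\phi$, with $\sfL$ defined by the ratio in~\eqref{eq:L}. It would be interesting to find the noise laws that admit an analogue of Lemma~\ref{lem:noise}, and hence a derivative formula without moment conditions.

\appendices

\section{Proof of Lemma~\ref{lem:sibson}}
\label{app:sibson}
Since $\phi^\alpha(z)=(2\pi)^{(1-\alpha)/2}\phi(\sqrt\alpha\,z)$, we have
\begin{equation}
u(y):=\bbE^{1/\alpha}\left[\big(\sqrt{\snr}\,\phi(\sqrt{\snr}\,(y-\sfX))\big)^\alpha\right]=\sqrt{\snr}\,(2\pi)^{p/2}\,g_\theta^{1/\alpha}(\theta y).
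\end{equation}
Thus $K=\int_\bbR u(y)\,\rmd y=(2\pi)^{p/2}\alpha^{-1/2}\Psi(\theta)$ is finite, and $u=Kf_{\sfY_\alpha}$. For any probability measure $Q$, integrating first over the input in the definition of $D_\alpha$ (Tonelli's theorem) gives
\begin{equation}
D_\alpha(P_{\sfX,\sfY}\|P_\sfX\times Q)=\frac{\alpha}{\alpha-1}\log K+D_\alpha(P_{\sfY_\alpha}\|Q).
\end{equation}
The last term is nonnegative and vanishes at $Q=P_{\sfY_\alpha}$. The lemma follows because $\frac{\alpha}{\alpha-1}=-\frac1p$.

\section{Proof of Proposition~\ref{prop:vector}}
\label{app:vector}
Let $\alpha\neq1$. Lemma~\ref{lem:sibson} holds with $c_\alpha$ replaced by $nc_\alpha$. In Lemma~\ref{lem:noise}, take $b$ and $\sfW$ in $\bbR^n$; the conclusion becomes $\bbE[\rme^{r\|\sfN\|^2/4}]\le2^{n/2}$. Let $\tilde g$ be the density of $\theta(\mathbf I_n+\mathbf A)\sfX+\sfZ$, and let $\sfL=\phi(\sfN'+\mathbf A\sfD)/\phi(\sfN')$. The computation in~\eqref{eq:pointwise} gives
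\begin{equation}
\tilde g(v+\theta\mathbf Ax)=g_\theta(v)\,\bbE[\sfL\,|\,\sfX_\alpha=x,\sfV=v], \label{eq:pointwisevec}
\end{equation}
so Lemma~\ref{lem:increment} holds with $\int\tilde g^{1/\alpha}$ in the numerator. For $\|\mathbf A\|\le1$, we have $|\log\sfL|\le3\|\mathbf A\|(\|\sfN\|^2+\|\sfN'\|^2)$. Exchanging the samples gives
\begin{equation}
\bbE[\langle\sfN',\mathbf A\sfD\rangle]=\tfrac12\bbE[\langle\sfD,\mathbf A\sfD\rangle]=\theta^2\,\mathrm{Tr}(\mathbf A\mathbf E_\alpha).
\end{equation}
Section~\ref{sec:proof} now applies with $\|\mathbf A\|$ in place of $|\varepsilon|$ and $\theta^2\mathrm{Tr}(\mathbf A\mathbf E_\alpha)$ in place of $\varepsilon m$, and it proves~\eqref{eq:vector}.

Let $\alpha=1$. Then $\sfN$ is standard normal, and $I_1(\sfX;\snr)=\bbE[-\log g_\theta(\theta\sfX+\sfZ)]-h(\sfZ)$, where $h$ is differential entropy. The expectation is well defined because $g_\theta$ is bounded, and it is finite by hypothesis. Taking logarithms in~\eqref{eq:pointwisevec} shows that the left side of~\eqref{eq:vector} equals $-\bbE\big[\log\bbE[\sfL|\sfX,\sfV]\big]$. By Jensen's inequality, this lies between $-\log\bbE[\sfL]$ and $-\bbE[\log\sfL]$. The expansion in Section~\ref{sec:proof}, with $q=1$, shows that both bounds equal $\theta^2\mathrm{Tr}(\mathbf A\mathbf E_1)+O(\|\mathbf A\|^2)$.

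In both cases, the choice $\mathbf A=\varepsilon\mathbf I_n$ gives the derivative in the SNR.

\end{document}
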